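\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title{The finiteness problem for Galois modules of power classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For cyclic and biquadratic extensions $L/K$, the Galois module
$L^\times/L^{\times p}$ is known to be built from finitely many indecomposable
modules, independent of the fields. We ask which Galois groups have this property.
For odd $p$ they are exactly the groups with cyclic Sylow $p$-subgroups.
For $p=2$ the property also holds for all dihedral Sylow subgroups, and it fails
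for all other non-cyclic ones, except possibly the generalized quaternion and
semidihedral groups. The proofs use lattices with trivial first cohomology.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $q=p^m$ with $m\geq 1$.
For a Galois extension $L/K$ with group $G$, put
$$J_q(L)=L^\times/L^{\times q}.$$
This is a $(\Z/q)[G]$-module, usually not finitely generated.
Let $\Sigma(G,q)$ be the set of isomorphism classes of finite indecomposable modules
which are direct summands of $J_q(L)$ for at least one such $L/K$.

{\it Is $\Sigma(G,q)$ a finite set?}

\noindent
We call this the finiteness problem for $(G,q)$.

For cyclic $p$-groups, the structure of $J_p(L)$ over an arbitrary field was found by
Min\'a\v{c} and Swallow \cite{MS} and by Min\'a\v{c}, Schultz and Swallow \cite{MSS1};
see \cite{MSS2} for higher powers of $p$.
For $G=C_2\times C_2$ and $\mathrm{char}\,K\neq2$, Chemotti, Min\'a\v{c}, Schultz and Swallow \cite{CMSS}
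showed that at most nine indecomposable modules occur in $J_2(L)$,
although $\F_2[G]$ has infinitely many.
For arbitrary $p$-groups, a similarly short decomposition is known when the maximal pro-$p$
Galois group of $K$ is free of finite rank \cite{HMNST}.
These results raise the question whether the list is finite for every group.
To our knowledge this was undecided for every $p$-group other than the cyclic groups and
$C_2\times C_2$. We prove the following.

\begin{thm}\label{main}
Let $P$ be a Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item[(1)] Suppose that $P$ is cyclic, or that $p=2$ and $P$ is dihedral of order at least $4$.
Then $\Sigma(G,q)$ is finite, and every $J_q(L)$ is a direct sum of copies of its members.
Their numbers of generators are bounded independently of $q$.
\item[(2)] Suppose that $P/[P,P]$ is neither cyclic nor isomorphic to $C_2\times C_2$.
Then $\Sigma(G,q)$ is infinite. For any field $k$, infinitely many members already arise
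from extensions $L/K$ with $k\subset K$ and $L$ a rational function field in finitely many
variables over $k$.
\end{enumerate}
\end{thm}

So for odd $p$ the problem is affirmative if and only if $P$ is cyclic.
For $p=2$, a group $P$ with $P/[P,P]\simeq C_2\times C_2$ is dihedral, generalized quaternion
or semidihedral \cite[Theorem 5.4.5]{Gor}.
The last two families are the only cases which we leave unsolved.
The groups in (2) are exactly those of wild representation type in characteristic $p$ \cite{BD}.

In \S\ref{criteria} we give two criteria, the splitting test and the finiteness test,
which turn the problem into questions on lattices.
The splitting behind the first test comes from the rationality problem for tori and
monomial actions; see Lenstra \cite{Len}, Colliot-Th\'el\`ene and Sansuc \cite{CTS},
and Yamasaki \cite[\S2]{Yam}.
The minimal negative cases are treated in \S\ref{rank2} and \S\ref{rank3},
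where we use Carlson's modules \cite{Car} and four subspace systems \cite{GP}.
The dihedral groups are treated in \S\ref{dihedral}, by a theorem of Endo and Miyata \cite{EM}
and the theory of string algebras \cite{BR}.

The counterpart of our problem for lattices is the finite generation of the semigroup of stable
classes of tori, which was studied by Chistov \cite{Chi}; for $C_2\times C_2$ see \cite{CTS}.
For fields, two further points have to be controlled.
The module $L^\times$ has torsion and usually infinite rank,
and different lattices may have the same summands modulo $p$.

\section{Two criteria}\label{criteria}

A lattice over $\Z[G]$ or $\Z_p[G]$ is a module which is free of finite rank over $\Z$ or $\Z_p$.
A permutation module is a module with a basis permuted by $G$.
A lattice $M$ is {\it coflasque} if $H^1(H,M)=0$ for all subgroups $H$, and {\it flasque} if
$\hat H^{-1}(H,M)=0$ for all $H$.
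The duality $M\mapsto M^*$ exchanges the two conditions, and permutation lattices satisfy both.
We write $M/q$ for $M/qM$.
The Krull--Schmidt theorem holds for finite modules and for $\Z_p[G]$-lattices.

We shall use two standard constructions \cite{CTS}, over $\Z$ or $\Z_p$.

(A) For a lattice $B$, let $Q=\bigoplus_H \Z[G/H]\otimes B^H$, and let $Q\to B$ send
$gH\otimes v$ to $gv$. Then $Q^H\to B^H$ is onto for all $H$, so the kernel is coflasque.

(B) For a finitely generated module $A$, choose generators of each group
$H^1(H,A)=\Ext^1_G(\Z[G/H],A)$. They define an extension
$$0\to A\to A'\to Q\to0,$$
where $Q$ has one summand $\Z[G/H]$ for each chosen generator.
Every connecting map $Q^H\to H^1(H,A)$ is onto, so $H^1(H,A')=0$ for all $H$.

\medskip
\noindent\underline{\bf The splitting test}

\noindent
{\it Let $M_1,M_2,\ldots$ be coflasque $\Z[G]$-lattices.
If infinitely many non-isomorphic indecomposable modules occur as summands of the $M_j/p$,
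then the conclusion of Theorem \ref{main} (2) holds for every $q$.}

\begin{proof}
Let $N=M_j\oplus\Z[G]$, and let $L$ be the field of fractions of the group algebra $k[N]$.
The group $G$ acts faithfully on $L$; put $K=L^G$.
The ring $k[N]$ is factorial with unit group $k^\times\times N$.
Hence $Q=L^\times/(k^\times\times N)$ is a permutation module,
with the classes of irreducible elements as a basis.
The group $\Ext^1_G(Q,M_j)$ is a product of groups $H^1(H,M_j)$, so it vanishes.
Therefore the projection $k^\times\times N\to M_j$ extends to a $G$-homomorphism $L^\times\to M_j$.
Thus $M_j$ is a direct summand of $L^\times$, and $M_j/q$ is one of $J_q(L)$.

If the $M_j/q$ involved only finitely many indecomposable modules,
the same would hold for their reductions $M_j/p$.
\end{proof}

\noindent\underline{\bf The finiteness test}

\noindent
{\it Suppose that there are only finitely many indecomposable coflasque $\Z_p[G]$-lattices
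$M_1,\ldots,M_r$. Then there is a number $b$, depending only on $G$ and $p$, such that every
$J_q(L)$ is a direct sum of $G$-modules which are generated by at most $b$ elements as abelian groups.}

\begin{proof}
Here ``bounded'' means bounded in terms of $G$ and $p$.

{\it Step 1.}
Let $\Phi$ be one of the functors $\Hom_G(-,Q)$ or $\Ext^1_G(-,\mu)$,
and suppose that each $\Phi(M_j)$ is generated over $\Z_p$ by $g$ elements.
Let $M=\bigoplus M_j^{n_j}$ and $\varphi\in\Phi(M)$.
The components of $\varphi$ define maps $\Z_p^{n_j}\to\Phi(M_j)$,
which lift to maps $\Z_p^{n_j}\to\Z_p^g$.
The kernel of such a lift is a direct summand of corank at most $g$.
Changing bases by the groups $GL(n_j,\Z_p)$, we obtain $M=M'\oplus M''$,
where $\varphi$ vanishes on $M''$ and $M'$ has at most $rg$ indecomposable summands.

{\it Step 2.}
Let $U$ be a finitely generated $\Z_p[G]$-module with $H^1(H,U)=0$ for all $H$,
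whose torsion subgroup $\mu$ is cyclic.
We claim that $U$ is the direct sum of a coflasque lattice and a module with a bounded number of generators.

Put $\Lambda=U/\mu$. The group $H^1(H,\Lambda)$ embeds in $H^2(H,\mu)$,
so it needs at most $|G|^2$ generators.
By (B), $\Lambda$ is the kernel of a map $M\to Q$,
where $M$ is a coflasque lattice and $Q$ has bounded rank.
Step 1 applied to this map gives
$$\Lambda=(\Lambda\cap M')\oplus M''$$
with $M'$ of bounded rank.
The groups $\Ext^1_G(M_j,\mu)=H^1(G,\Hom(M_j,\mu))$ have a bounded number of generators.
Apply Step 1 again, to the component in $\Ext^1_G(M'',\mu)$ of the class of $U$.
This class vanishes on a summand of $M''$ of bounded corank,
and that summand splits off from $U$. The claim follows.

So there is $b\geq|G|$ such that every such $U$ is a direct sum of modules with at most $b$
generators over $\Z_p$.
Let $W$ be the direct sum of one copy of each $(\Z/q)[G]$-module with at most $b$ generators as an
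abelian group. It is a finite module, and it has $(\Z/q)[G]$ as a summand.

{\it Step 3.}
Put $J=J_q(L)$. We claim that every homomorphism $N\to J$ from a finite $(\Z/q)[G]$-module
factors through a finite direct sum of copies of $W$.

Since $N$ is finitely presented, the homomorphism factors through $A/q$ for some finitely generated
submodule $A\subset L^\times$. Form $0\to A\to A'\to Q\to0$ as in (B).
By Hilbert's Theorem 90 we have $\Ext^1_G(Q,L^\times)=0$,
so the inclusion of $A$ extends to a map $A'\to L^\times$.
Hence $N\to J$ factors through $A'/q$.
The torsion subgroup of $A'$ equals that of $A$, which is cyclic because $L$ is a field.
Step 2 for $U=\Z_p\otimes A'$ now proves the claim.

{\it Step 4.}
Let $E=\End_G(W)$. A finitely presented $E$-module is the cokernel of
$\Hom_G(W,W^s)\to\Hom_G(W,W^t)$ for some map $\psi:W^s\to W^t$.
A homomorphism from it to $\Hom_G(W,J)$ is induced by a map $\mathrm{Coker}\,\psi\to J$.
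By Step 3 it factors through a free $E$-module of finite rank.
Thus $\Hom_G(W,J)$ is flat.

Over the finite ring $E$, a flat module is projective, and is a direct sum of indecomposable
summands of $E$ \cite{Bass}. So
$$\Hom_G(W,J)\simeq\bigoplus_i\Hom_G(W,W_i),$$
where the $W_i$ are indecomposable summands of $W$.
Applying the idempotent of the summand $(\Z/q)[G]$ of $W$, we get $J\simeq\bigoplus_i W_i$.
\end{proof}

\section{The groups $C_p\times C_p$ ($p$ odd) and $C_4\times C_2$}\label{rank2}

Let $G$ be one of these groups, with $p=2$ in the second case.
Put $A=H^*(G,\F_p)$, and let $\mathfrak n$ be its nilradical.
Let $X,Y\in A^2$ be the reductions of the standard generators of $H^2(G,\Z)$,
and put $S=\F_p[X,Y]$. Then $A$ is a free $S$-module of finite rank.
For odd $p$ we have
$$A=S\otimes{\textstyle\bigwedge}(x,y),\qquad \mathfrak n=(x,y).$$
For $C_4\times C_2$ we have
$$A=\F_2[x,y,X]/(x^2),\qquad Y=y^2,\qquad \mathfrak n=(x),$$
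and the Bockstein operator $\beta$ satisfies $\beta x=\beta X=0$ and $\beta y=Y$.
In both cases $x$ and $y$ have degree $1$.

\begin{thm}\label{thm2}
The hypothesis of the splitting test holds for $C_p\times C_p$ with $p$ odd,
and for $C_4\times C_2$ with $p=2$.
\end{thm}

\begin{proof}
For a finite $\F_p[G]$-module $N$, the $S$-module $H^*(G,N)$ is finitely generated \cite{Evens},
so it has finitely many associated primes.
The associated primes of a direct sum are those of its summands.
There are infinitely many irreducible forms $f(X,Y)$ of degree $d\geq2$.
Hence it suffices to construct, for each such $f$, a coflasque lattice $M$
such that $fS$ is an associated prime of $H^*(G,M/p)$.

Put $e=2d$, and lift $f$ to $\zeta\in H^e(G,\Z)$.
The class $\zeta$ is represented by a map to $\Z$ from the $e$-th syzygy of $\Z$ in a free resolution.
Adding the augmentation $\Z[G]\to\Z$ makes this map surjective, and we obtain an exact sequence of lattices
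$$0\to B\to\Omega\to\Z\to0 .$$
For $i>e$ and any subgroup $H$ we have $H^i(H,\Omega/p)=H^{i-e}(H,\F_p)$,
and the map to $H^i(H,\F_p)$ is multiplication by $\pm\res_Hf$.

The element $\res_Hf$ is a non-zero-divisor for every $H\neq1$.
This is clear for $H=G$.
If $H$ is cyclic, then $X$ and $Y$ restrict to $\F_p$-multiples of a periodicity generator, not both zero,
and $f$ has no non-trivial zero over $\F_p$.
The remaining case is $H=C_2\times C_2\subset C_4\times C_2$.
There the cohomology ring is a polynomial ring, and $X,Y$ restrict to the squares of its variables.

Consequently, for $i>e$ the connecting map is an isomorphism
$$\delta:\ H^i(H,\F_p)/fH^{i-e}(H,\F_p)\ \longrightarrow\ H^{i+1}(H,B/p).$$
Up to sign it commutes with corestrictions, with the Bockstein operator and with multiplication by $A$.
Put $T=A/(\mathfrak n+fA)$. This is a free $S/fS$-module, so $Y$ is a non-zero-divisor on it.
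The inverse of $\delta$ induces surjections
$$\pi:\ H^{i+1}(G,B/p)\to T^i\qquad(i>e).$$

Let $v\in B^H$, with image $\bar v\in H^0(H,B/p)$. We claim that
\begin{equation}\label{vanish}
\pi\big(\cores_H^G(a\bar v)\big)=0\qquad\text{for all } a\in H^{i+1}(H,\F_p),\ i>e .
\end{equation}

Suppose first that $H\neq G$, and write $a\bar v=\delta w$.
Since $G$ is abelian, $\res\cores w=[G:H]w=0$.
Hence $(\cores w)^2=\cores(w\cdot\res\cores w)=0$, so $\cores w\in\mathfrak n$. This gives (\ref{vanish}).

Suppose next that $H=G$. Write $Y^e\bar v=\delta w$, where $w$ has the odd degree $2e-1$.
For odd $p$, all classes of odd degree are nilpotent, so $w$ is zero in $T$.
For $p=2$ we have $w\equiv yg \pmod{\mathfrak n}$ with $g\in S$.
The class $Y^e\bar v$ comes from $H^{2e}(G,B)$, so its Bockstein vanishes.
Therefore $\beta w\in fA$, which gives $Yg=0$ in $T$. Again $w$ is zero in $T$.
In both cases $\pi(Y^e\bar v)=0$, and so
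$$Y^e\pi(a\bar v)=\pm a\,\pi(Y^e\bar v)=0 .$$
This proves (\ref{vanish}).

Now let $0\to M\to Q\to B\to0$ be given by (A). The lattice $M$ is coflasque,
and the sequence stays exact modulo $p$.
By Shapiro's lemma, the image of $H^*(G,Q/p)$ in $H^*(G,B/p)$ is spanned by classes $\cores_H^G(a\bar v)$.
Let $D$ be the cokernel of this map in degrees greater than $e+1$.
It embeds in $H^*(G,M/p)$ as an $S$-module.
It is killed by $f$, by the description of $H^*(G,B/p)$ above.
By (\ref{vanish}) it maps onto $\bigoplus_{i>e}T^i$.
A preimage of $Y^e$ therefore has annihilator exactly $fS$.
\end{proof}

For $C_2\times C_2$ the case $H=G$ of this argument breaks down,
because the Bockstein operator kills the non-nilpotent class $x^2y+xy^2$ of odd degree.

\section{The group $C_2\times C_2\times C_2$}\label{rank3}

Let $G=C_2\times C_2\times C_2$, and fix four distinct subgroups $H_1,\ldots,H_4$ of order $4$.
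For a module $N$, let $H^i_\omega(H,N)$ be the group of classes in $H^i(H,N)$
which vanish on all cyclic subgroups of $H$.
Since $H^2(H,\Z)=\Hom(H,\mathbb Q/\Z)$, Shapiro's lemma gives
\begin{equation}\label{sha}
H^2_\omega(H,Q)=0\quad\text{for every permutation lattice } Q .
\end{equation}

To a finite $\F_2[G]$-module $N$ we attach the vector space $H^1_\omega(G,N)$,
together with the kernels of its restrictions to $H_1,\ldots,H_4$.
This is an additive functor to four subspace systems.

\begin{thm}\label{thm3}
The hypothesis of the splitting test holds for $C_2\times C_2\times C_2$ with $p=2$.
\end{thm}

\begin{proof}
There are infinitely many indecomposable four subspace systems over $\F_2$.
For instance, let $W=\F_2[t]/(g)$ with $g$ irreducible, and take in $W\oplus W$ the two factors,
the diagonal and the graph of $t$; the endomorphism ring is the field $W$.
So it suffices to show that every finite dimensional system $(V;V_1,\ldots,V_4)$
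is attached to the dual of $M/2$ for some coflasque lattice $M$.

Write $V=\F_2^n$, and let $G$ act trivially on $\Z^n$. Put
$$Q=\Z^n\ \oplus\bigoplus_{U\ \mathrm{cyclic}}\Z[G/U]^n\ \oplus\ \bigoplus_{i=1}^4\Z[G/H_i]^{\dim V_i}.$$
Define $Q\to\Z^n$ as multiplication by $2$ on the first summand and as the augmentation on each $\Z[G/U]^n$.
On the $j$-th copy of $\Z[G/H_i]$, send every coset to a fixed lift of the $j$-th basis vector of $V_i$.
We obtain an exact sequence
$$0\to F\to Q\to\Z^n\to0,$$
which splits over every cyclic subgroup.

The lattice $M=F^*$ is coflasque.
Indeed, the dual sequence embeds $H^1(H,M)$ in $H^2_\omega(H,\Z^n)=0$.

The group $H^1(H,F)$ is the cokernel of $Q^H\to\Z^n$.
A summand $\Z[G/U]$ whose cosets are sent to $v$ contributes $[H:H\cap U]\,\Z v$ to the image. Hence
$$H^1(G,F)=V,\qquad H^1(H_i,F)=V/V_i,\qquad H^1(U,F)=0\quad(U\text{ cyclic}),$$
and the restrictions are the projections.
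For $H=G$ or $H=H_i$ we therefore have an exact sequence
$$0\to H^1(H,F)\to H^1(H,F/2)\to H^2(H,F),$$
whose first term lies in $H^1_\omega(H,F/2)$.
The last term embeds in $H^2(H,Q)$, so $H^2_\omega(H,F)=0$ by (\ref{sha}).
It follows that $H^1_\omega(H,F/2)=H^1(H,F)$.
Thus the system attached to $F/2$, which is the dual of $M/2$, is $(V;V_1,\ldots,V_4)$.
\end{proof}

\section{The dihedral groups}\label{dihedral}

In this section $C_2\times C_2$ counts as dihedral.
We use the following theorem of Endo and Miyata \cite[Theorem 2.1]{EM}.
{\it If all Sylow subgroups of odd order of a finite group are cyclic,
and its Sylow $2$-subgroups are cyclic or dihedral,
then every integral lattice which is both flasque and coflasque is a direct summand of a permutation lattice.}

Let $P$ be a cyclic $p$-group or a dihedral $2$-group.
All simple $\mathbb Q_p[P]$-modules are defined over $\mathbb Q$,
so every $\Z_p[P]$-lattice is the completion of a $\Z[P]$-lattice, with the same Tate cohomology.
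Moreover the lattices $\Z_p[P/H]$ are indecomposable. We conclude:
\begin{equation}\label{EM}
\text{a flasque and coflasque $\Z_p[P]$-lattice is a permutation lattice.}
\end{equation}

\begin{lem}\label{polygon}
Let $H$ be a dihedral group and $F$ a module with $\hat H^{-1}(H,F)=0$. Then $H^2_\omega(H,F)=0$.
\end{lem}

\begin{proof}
Let $H$ be generated by the reflections $s,t$. Put $R=\langle st\rangle$ and $N_R=\sum_{g\in R}g$.
The chain complex of a polygon with $|H|$ edges is an exact sequence
$$0\to\Z^-\to\Z[H]\to\Z[H/\langle s\rangle]\oplus\Z[H/\langle t\rangle]\to\Z\to0,$$
where $\Z^-$ is generated by $N_R(1-s)$.

Let $a\in H^2_\omega(H,F)$. Since $a$ vanishes on $\langle s\rangle$ and $\langle t\rangle$,
it is the image under the two connecting maps of a homomorphism $\Z^-\to F$.
This homomorphism is given by an element $u\in F^R$ with $su=-u$.
The two middle terms are free over $\Z[R]$, so the vanishing of $a$ on $R$ means that $u=N_Rc$ for some $c\in F$.
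The norm of $c$ under $H$ is $(1+s)u=0$.
By hypothesis $c\in(1-s)F+(1-st)F$, and hence $u=N_R(1-s)c'$ for some $c'\in F$.
So the homomorphism $\Z^-\to F$ extends to $\Z[H]$, and $a=0$.
\end{proof}

Now let $P=\langle r,s\mid r^{2^n}=s^2=(rs)^2=1\rangle$ with $n\geq1$.
For $1\leq i\leq n$, let $R_i\subset\langle r\rangle$ be the subgroup of order $2^i$, and put
$$H_i=\langle R_i,s\rangle,\qquad H_i'=\langle R_i,rs\rangle .$$
We have $H_n=H_n'=P$, and these groups represent the conjugacy classes of non-cyclic subgroups.
Let $\Omega$ be the direct sum of the lattices $\Z_2[P/H]$,
where $H$ runs over these groups and over representatives of the classes of cyclic subgroups.
Put $E=\End_P(\Omega)$.
Let $\bar E$ be the quotient of $E$ by the ideal generated by the projections onto the summands with $H$ cyclic.

\begin{lem}\label{string}
The ring $\bar E$ is finite, and it has only finitely many finite indecomposable modules.
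\end{lem}

\begin{proof}
Multiplication by $2$ on $\Z_2[P/H_i]$ factors through $\Z_2[P/R_i]$, and likewise for $H'_i$.
So $\bar E$ is a finite dimensional $\F_2$-algebra.

For $i<n$, let $\pi_i:\Z_2[P/H_i]\to\Z_2[P/H_{i+1}]$ be the projection, and let $\iota_i$ be its transpose.
Let $c_i$ be the involution of $P/H_i$ which exchanges the two points in each fibre of $\pi_i$, and put $c_n=1$.
For $i<n$ the normalizer of $H_i$ is $H_{i+1}$.
So in all cases $c_i$ generates the automorphism group of the $P$-set $P/H_i$.
Put $\rho_i=\iota_ic_{i+1}$, and define the primed maps in the same way from the $H_i'$.

The ring $E$ is spanned by double coset operators.
Each of them is the transpose of a map of $P$-sets $P/U\to P/H$, followed by a map of $P$-sets $P/U\to P/H'$.
It vanishes in $\bar E$ if $U$ is cyclic. Otherwise we may take $U=H_i$ or $H_i'$.
The subgroups containing $H_i$ are the $H_j$ with $j\geq i$, and likewise for $H_i'$.
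Hence $\bar E$ is generated by the projections onto the summands and by
the $\pi_i,\iota_i,c_i$ with their primed versions.
We have $c_i=\iota_i\pi_i-1$ and $\iota_i=\rho_ic_{i+1}$.
By descending induction, the $\iota_i$ and $c_i$ can be replaced by the $\rho_i$.
So $\bar E$ is a quotient of the path algebra of the quiver
$$H_1\rightleftarrows H_2\rightleftarrows\cdots\rightleftarrows H_{n-1}\rightleftarrows P
\rightleftarrows H'_{n-1}\rightleftarrows\cdots\rightleftarrows H_1',$$
in which the arrows $\pi_i,\pi_i'$ point towards $P$ and the arrows $\rho_i,\rho_i'$ point away from it.

The following relations hold in $\bar E$:
$$\pi_i\rho_i=\pi_i'\rho_i'=0\quad(i\leq n-1),\qquad
\rho_i\pi_i=\rho_i'\pi_i'=0\quad(i\leq n-2),$$
$$\rho'_{n-1}\pi_{n-1}=\rho_{n-1}\pi'_{n-1}=0 .$$
The first holds because $\pi_i\iota_i=2$.
For the second, let $g$ generate $R_{i+2}$.
Then $\rho_i\pi_i$ is the operator of the double coset $H_igH_i=gH_{i+1}$,
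and $H_i\cap gH_ig^{-1}=R_i$ is cyclic.
The third holds because $H_{n-1}H'_{n-1}=P$ and $H_{n-1}\cap H'_{n-1}=R_{n-1}$.

Under these relations every arrow has at most one successor and at most one predecessor with non-zero product,
and all long paths vanish. So they define a finite dimensional string algebra.
By Butler and Ringel \cite[\S3]{BR}, its indecomposable modules are string modules and band modules;
in particular there are finitely many if there are finitely many strings.
Here a string is a reduced walk along arrows and inverse arrows which contains
no relation and no inverse of a relation.

A reduced walk can reverse its direction of travel only by running through $\pi_i\rho_i$ or $\rho_i\pi_i$,
their primed versions, or the inverses of these.
By the relations, a string can do so only at the vertex $P$.
Between two reversals at $P$ there would be a reversal at another vertex.
So a string reverses at most once, and its length is at most $2(n-1)$.
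\end{proof}

\begin{thm}\label{thm6}
The hypothesis of the finiteness test holds for cyclic $p$-groups and for dihedral $2$-groups.
\end{thm}

\begin{proof}
For a cyclic group, coflasque lattices are flasque by periodicity, and (\ref{EM}) applies.

Let $P$ be dihedral. By duality we may consider a flasque $\Z_2[P]$-lattice $F$.
Dualizing (A), we get an exact sequence
$$0\to F\to Q_0\to Q_1\to0,$$
where $Q_0$ is a permutation lattice and $Q_1$ is flasque.
For cyclic $H$ we have $H^1(H,Q_1)=0$ by periodicity.
For non-cyclic $H$ the group $H^1(H,Q_1)$ therefore embeds in $H^2_\omega(H,F)$,
which is zero by Lemma \ref{polygon}.
By (\ref{EM}), $Q_1$ is also a permutation lattice. Thus
$$0\to\Hom_P(\Omega,F)\to\Hom_P(\Omega,Q_0)\to\Hom_P(\Omega,Q_1)\to\Ext^1_P(\Omega,F)\to0$$
is an exact sequence of $E$-modules with projective middle terms.
Since $H^1(H,F)=0$ for cyclic $H$, the last term is a finite $\bar E$-module.

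Let $N_1,\ldots,N_l$ be the finite indecomposable $\bar E$-modules (Lemma \ref{string}).
Fix a projective presentation of each $N_j$ over $E$.
It is obtained by applying $\Hom_P(\Omega,-)$ to a map of permutation lattices; let $F_j$ be the kernel of this map.
Write $\Ext^1_P(\Omega,F)\simeq\bigoplus N_j^{a_j}$. By Schanuel's lemma,
$$\Hom_P(\Omega,F\oplus Q)\simeq\Hom_P\Big(\Omega,\ \bigoplus_jF_j^{a_j}\oplus Q'\Big)$$
for some permutation lattices $Q,Q'$.
Applying the idempotent of the summand $\Z_2[P]$ of $\Omega$, we get
$F\oplus Q\simeq\bigoplus_jF_j^{a_j}\oplus Q'$.
So every indecomposable summand of $F$ is a summand of the fixed lattice
$\Omega\oplus F_1\oplus\cdots\oplus F_l$.
\end{proof}

\section{Arbitrary finite groups}

\begin{proof}[Proof of Theorem \ref{main}]
(1) A coflasque $\Z_p[G]$-lattice $M$ is a direct summand of $\mathrm{Ind}_P^G\mathrm{Res}_PM$,
and $\mathrm{Res}_PM$ is coflasque.
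By Theorem \ref{thm6}, the finiteness test applies to $G$.
For fixed $q$ there are only finitely many $(\Z/q)[G]$-modules with at most $b$ generators.
A finite summand of $J_q(L)$ lies in a finite subsum of the decomposition given by the test,
so its indecomposable summands are among these modules.

(2) The group $P$ has a quotient $\bar P$ which is $C_p\times C_p$ if $p$ is odd,
and $C_4\times C_2$ or $C_2\times C_2\times C_2$ if $p=2$.
Let $M_1,M_2,\ldots$ be the $\bar P$-lattices given by Theorem \ref{thm2} or Theorem \ref{thm3}.
They remain coflasque over $P$ by the inflation--restriction sequence,
because a finite group has no non-zero homomorphism to a lattice.
By Mackey's formula and Shapiro's lemma, the lattices $\mathrm{Ind}_P^GM_j$ are coflasque over $G$.

The module $M_j/p$ is a summand of the restriction of $(\mathrm{Ind}_P^GM_j)/p$ to $P$.
If the induced modules involved only finitely many indecomposable $G$-modules,
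the $M_j/p$ would involve only finitely many indecomposable $P$-modules.
This is not the case, so the splitting test applies to $G$.
\end{proof}

The negative answer carries over to all Milnor $K$-groups of positive degree.

\begin{cor}
Let $G$ be as in Theorem \ref{main} (2), and let $n\geq1$.
As $L/K$ runs over the Galois extensions with group $G$,
infinitely many finite indecomposable modules occur as direct summands of $K^M_n(L)/q$.
\end{cor}

\begin{proof}
Let $G$ act on $L(t)$ fixing $t$.
The $G$-homomorphism $K^M_{n-1}(L)\to K^M_n(L(t))$, $a\mapsto\{t,a\}$,
is split by the residue map at $t=0$.
The assertion follows from Theorem \ref{main} (2) by induction on $n$.
\end{proof}

\end{document}
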